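\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\te}{\tilde e}

\title{\textbf{A short proof of the interior curvature estimate\\
for the graphical scalar curvature equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Qiu and Yan that an
admissible graph of constant positive scalar curvature satisfies an interior
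curvature estimate in every dimension. The proof slides a family of balls onto
the graph and examines a single contact. It needs no auxiliary Dirichlet
problem, doubling argument or Pogorelov estimate, and it differentiates the
equation only once.
\end{abstract}

\section{Introduction}

Let $\Sigma\subset\mathbb R^{n+1}$ be the graph of a function $u$, with shape
operator $A$, mean curvature $H=\tr A$ and principal curvatures $\kappa[u]$,
signed so that they are nonnegative when $u$ is convex. This paper concerns the
equation
\begin{equation}\label{eq:main}
 \sigma_2(\kappa[u])=\frac{H^2-|A|^2}{2}=1,\qquad
 \kappa[u]\in\Gamma_2=\{\sigma_1>0,\ \sigma_2>0\}.
\end{equation}
The question is whether a bound for the slope of $\Sigma$ controls its
curvature away from the boundary.

For $n=2$ such estimates go back to Heinz \cite{Heinz}. For $\sigma_k$ with
$k\ge3$ they are false, by the examples of Pogorelov and Urbas \cite{Urbas}.
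The Hessian equation $\sigma_2(D^2u)=1$ was treated by Warren and Yuan
\cite{WY} for $n=3$, by Shankar and Yuan \cite{SY} for $n=4$, and by Li and Wu
\cite{LW} for all $n$. For \eqref{eq:main}, Guan and Qiu \cite{GQ} treated
convex solutions and Qiu \cite{Qiu} the case $n=3$. Fan and Shankar \cite{FS}
obtained an estimate for $n=4$ that involves the modulus of continuity of $Du$.
The general case was settled by Qiu and Yan \cite[Theorem~1.1]{QY}. We give a
new proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $n\ge2$. Suppose that $u\in C^3(B_{3/2})$ solves \eqref{eq:main} and that
$|Du|\le K$ in $B_{3/2}$. Then
\[
 \sup_{B_{1/2}}|\kappa[u]|\le C(n,K).
\]
\end{theorem}

\begin{remark}
The same proof applies to $\sigma_2(\kappa[u])=f(X,\nu)$. The constant then
depends on $f$ only through positive upper and lower bounds and its Lipschitz
constant. The changes are given in Remark~\ref{rem:f}.
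\end{remark}

The proof in \cite{QY} adapts the method of Li and Wu. It constructs a second
graph by solving a Dirichlet problem and bounds the slope of that graph. It then
separates the two graphs by means of a compression inequality, a Jacobi
inequality for their distance, a torsion comparison and a doubling argument. It
ends with a two-surface Pogorelov estimate, which rests on a further Jacobi
inequality for $\log H$. Parts of this scheme have since been carried over to
other curvature equations \cite{HM,Zhou}. For the Hessian equation, Hung, Liu
and Trudinger \cite{HLT} found a direct route through a three-point maximum
principle; see also \cite{Ren}. Their argument translates and reflects collinear
points of $\mathbb R^n$, and uses that the principal part is the same at all of
them. In \eqref{eq:main} the principal part depends on the tangent plane, and
the angle between two tangent planes need not be small.

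Our argument runs as follows. To each $X\in\Sigma$ and each scale $t$ we attach
a ball of radius comparable to $t$, tangent to $\Sigma$ at $X$ from above, and
lift it vertically. The lift is $t$ times a function that grows slowly in $t$,
at a rate governed by a large parameter $\gamma$. If the curvature at the origin
is too large, one of the balls crosses $\Sigma$. We raise the family until it
just touches $\Sigma$, say with the ball attached to $X$ and at the point $Y$.
Let $1/\mu$ be the radius of this ball, and let the angle between the normals at
$X$ and $Y$ be of order $\theta^2$. There are three variations to make.
\begin{enumerate}
\item Moving $Y$ and $t$ shows that, in one direction $v$, the curvature at $Y$
is at most $\mu/(1+\gamma\theta/C)$.
\item Moving $X$ shows that, in a corresponding direction, the curvature at $X$
is comparable to $\mu$.
\item Moving $X$ and $Y$ together shows that the two shape operators are nearly
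proportional.
\end{enumerate}
The last two facts force the curvature at $Y$ in the direction $v$ to be at
least $\mu/(1+C\theta)$. This contradicts the first when $\gamma$ is large.

The tilt of the tangent planes is dealt with in the third variation. If the
normals make an angle $\alpha$, we identify the planes once by a rotation and
once by a reflection, and average the two second variations with weights
$(1\pm\cos\alpha)/2$. The terms produced by the tilt then cancel exactly,
whatever the size of $\alpha$.

Several ingredients are borrowed. Without the lift, our function $Z$ is the
touching-ball function of Andrews \cite{Andrews}, Andrews, Langford and McCoy
\cite{ALM} and Brendle \cite{Brendle}, and the reflection is the one used there.
The rotation, combined with G{\aa}rding's inequality at paired points, is used
in \cite{QY}. The shifted angle function in the radius comes from Caffarelli,
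Nirenberg and Spruck \cite{CNS}, and vertical sliding is familiar from
Korevaar's gradient estimate \cite{Korevaar}. Localizing a two-point function by
an additive penalty goes back to Ishii and Lions \cite{IL}. The argument closest
to ours is that of \cite{HLT}, which also uses a logarithmic profile and plays a
lower bound for a second derivative at one point against an upper bound at
another. The proof below quotes no result from these papers.

Section~\ref{sec:prelim} fixes notation and records two matrix identities.
Section~\ref{sec:balls} constructs the contact and carries out the three
variations. Section~\ref{sec:end} compares the resulting bounds and proves
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Let $E=(0,\dots,0,1)$, and let $\nu=(-Du,1)/\sqrt{1+|Du|^2}$ be the upward unit
normal. For symmetric endomorphisms we write $A(\xi,\eta)=\ip{A\xi}{\eta}$,
$A:S=\tr(AS)$ and $|A|^2=A:A$. Along a geodesic of $\Sigma$ with velocity $\xi$,
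\[
 \dot X=\xi,\qquad \ddot X=A(\xi,\xi)\nu,\qquad \dot\nu=-A\xi .
\]
Let $T=HI-A$ be the first Newton tensor. Since $H>0$ and $|A|^2=H^2-2$,
\begin{equation}\label{eq:basic}
 H>1,\qquad |A|<H,\qquad 0<T<2HI,\qquad T:A=2 .
\end{equation}
Put $\Delta_T=T^{ij}\nabla^2_{ij}$ and $|A|_T^2=T:A^2$. The Codazzi equations
give $T^{ij}\nabla_iA_{jk}=\nabla_k\sigma_2=0$, and therefore
\begin{equation}\label{eq:jacobi}
 \Delta_TX=2\nu,\qquad \Delta_T\nu=-|A|_T^2\,\nu .
\end{equation}

The algebra we need consists of two identities. The first is G{\aa}rding's
inequality $T:S\ge2$ \cite{Garding} with its remainder written out.

\begin{lemma}\label{lem:algebra}
Let $A$ and $S$ be symmetric matrices with positive traces and
$\sigma_2(A)=\sigma_2(S)=1$. Put $H=\tr A$, $T=HI-A$ and $k=\tr S/H$. Then
\begin{equation}\label{eq:garding}
 k\,(T:S-2)=(1-k)^2+\tfrac12|S-kA|^2 ,
\end{equation}
and, for every unit vector $e$,
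\begin{equation}\label{eq:rankone}
 |A-H\,e\otimes e|^2=2H\,T(e,e)-2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $|A|^2=H^2-2$, $|S|^2=k^2H^2-2$ and $T:S=kH^2-A:S$. Hence
$|S-kA|^2=2k\,T:S-2-2k^2$, which is \eqref{eq:garding}. Likewise,
$|A-H\,e\otimes e|^2=2H^2-2-2HA(e,e)$, which is \eqref{eq:rankone}.
\end{proof}

\section{Sliding balls}\label{sec:balls}

From now on $u$ is a $C^3$ solution of \eqref{eq:main} in a neighborhood of
$\overline B_1$, with $|Du|\le K$. We use two parameters, $\gamma\ge1$ and
$t_1>0$, which are fixed in Section~\ref{sec:end}. The letter $C\ge1$ denotes
constants that depend only on $n$ and $K$. In particular, \emph{$C$ is
independent of $\gamma$ and $t_1$}.

\subsection{The first contact}

Set
\[
 c=\frac1{2\sqrt{1+K^2}},\qquad \Lambda=\frac2{c^2},\qquad a=\ip{\nu}{E}-c .
\]
Then $\ip\nu E\ge2c$ and $c\le a<1$ on $\Sigma$. Let $0<t_1\le c/8$, and put
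\[
 t_0=\tfrac12t_1e^{-\gamma\Lambda},\qquad
 \ell(t)=\frac1\gamma\max\Bigl\{\log\frac t{t_0},\,0\Bigr\}.
\]
For $\varepsilon\ge0$, $|x|\le\frac12$ and $0<t\le t_1$, define the lift
\begin{equation}\label{eq:delta}
 \delta(x,t)=\bigl(\varepsilon+16\Lambda|x|^4\bigr)\,t+\int_0^t\ell(\tau)^4\,d\tau .
\end{equation}
With $X=(x,u(x))$ and with $\nu,a$ evaluated at $X$, let
$\mathcal B_\varepsilon(x,t)$ be the closed ball with radius $t/a$ and center
\[
 P=X+\frac ta\,\nu+\delta E .
\]
Its points have the form $X+\delta E+z$, where $z=(z',z_{n+1})$ satisfies
$|z|\le2t/c\le\frac14$. Thus all these balls project into $\overline B_{3/4}$.

\begin{lemma}\label{lem:contact}
Suppose that some principal curvature at the origin exceeds $1/t_0$. Then there
is $\varepsilon>0$ such that all the balls $\mathcal B_\varepsilon(x,t)$ lie in
the closed epigraph of $u$, and one of them, with $|x|<\frac12$ and $0<t<t_1$,
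touches $\Sigma$.
\end{lemma}

\begin{proof}
Let $m(x,t)$ be the maximum of $u(y)-h$ over $(y,h)\in\mathcal B_0(x,t)$. The
ball $\mathcal B_0(0,t_0)$ is not lifted, so it is tangent to $\Sigma$, and its
radius exceeds $t_0$. The hypothesis therefore gives $m(0,t_0)>0$. Since $D^2u$
is bounded on $\overline B_1$, all sufficiently small tangent balls lie in the
closed epigraph. Hence $m\le0$ for small $t$, uniformly in $x$, and $m/t$
attains a positive maximum $\varepsilon$. As
$\mathcal B_\varepsilon=\mathcal B_0+\varepsilon tE$, all the balls
$\mathcal B_\varepsilon$ lie in the closed epigraph, and one touches $\Sigma$.

The height of $X+\delta E+z$ above the graph is at least
$\delta-|z_{n+1}|-K|z'|\ge\delta-t/c^2$. So a touching ball has
$\delta<\Lambda t$. This excludes $|x|=\frac12$. It also excludes $t=t_1$,
because $\ell\ge\Lambda\ge8$ on $[t_1/2,t_1]$.
\end{proof}

Until the proof of Theorem~\ref{thm:main} we work at such a contact. Let $Y$ be
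a point where $\mathcal B_\varepsilon(x,t)$ touches $\Sigma$. Write $\omega$,
$S$ and $H_Y$ for the upward normal, the shape operator and the mean curvature
at $Y$. The symbols $\nu,a,A,H,T$ refer to $X$. Put
\[
 \mu=\frac at,\qquad z=Y-X-\delta E,\qquad
 Z=\frac\mu2\bigl(|Y-P|^2-\mu^{-2}\bigr)=\frac\mu2|z|^2-\ip z\nu .
\]
As a function of $(X,Y,t)\in\Sigma\times\Sigma\times(0,\infty)$, $Z$ is $C^2$
and nonnegative near the contact, and it vanishes there. The inner normal of the
ball at $Y$ is $\omega$, that is, $Y=P-\omega/\mu$. Consequently, at the
contact,
\begin{equation}\label{eq:z}
 \mu z=\nu-\omega,\qquad \ip z\nu=\frac\mu2|z|^2=-\ip z\omega,\qquad
 \mu\ge\frac c{t_1}>1 .
\end{equation}
Define $\theta>0$ by
\[
 \theta^4=\delta_t=\varepsilon+16\Lambda|x|^4+\ell(t)^4 .
\]
Then $|x|\le\theta$ and $\ell(t)\le\theta$. Regard $\delta(\cdot,t)$ as a
function on $\Sigma$. By \eqref{eq:basic} and \eqref{eq:jacobi},
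$\Delta_T|x|^4\le12|x|^2\tr T+8|x|^3\le C|x|^2H$. Also
$\delta_{tt}=4\ell^3/(\gamma t)$ and $c\le\mu t\le1$. Hence
\begin{equation}\label{eq:deltabounds}
 |\nabla\delta|\le\frac{C\theta^3}\mu,\qquad
 \Delta_T\delta\le\frac{C\theta^2H}\mu,\qquad
 0\le\delta_{tt}\le\frac{C\mu\theta^3}\gamma .
\end{equation}

Let $\alpha$ be the angle between $\nu$ and $\omega$. By \eqref{eq:z}, the
condition $\partial_tZ=0$ reads
\begin{equation}\label{eq:angle}
 1-\cos\alpha=\tfrac12|\nu-\omega|^2=a\ip\omega E\,\theta^4 .
\end{equation}
Moreover $1+\cos\alpha=\frac12|\nu+\omega|^2\ge8c^2$, since
$\ip{\nu+\omega}E\ge4c$. It follows that
\begin{equation}\label{eq:theta}
 \theta\le C,\qquad C^{-1}\theta^2\le\sin\alpha\le|\nu-\omega|\le C\theta^2 .
\end{equation}
In particular $0<\alpha<\pi$. Define unit vectors $e\in T_X\Sigma$ and
$\te\in T_Y\Sigma$ by
\begin{equation}\label{eq:frames}
 \omega=\cos\alpha\,\nu-\sin\alpha\,e,\qquad
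 \te=\sin\alpha\,\nu+\cos\alpha\,e .
\end{equation}

\subsection{Moving one point}

We first keep $X$ fixed and vary $Y$ together with the scale. This is the only
step in which $\gamma$ appears.

\begin{lemma}\label{lem:upper}
We have $|S|<H_Y\le n\mu$. Moreover, there is a unit vector $v\in T_Y\Sigma$
with $\ip v\te\ge C^{-1}$ and $|v-\te|\le C\theta^2$ such that
\begin{equation}\label{eq:upper}
 S(v,v)\le\frac{\mu}{1+\gamma\theta/C}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\partial_tP=V+\omega/a$, where
\[
 V=\frac{\nu-\omega}a+\theta^4E .
\]
By \eqref{eq:angle}, $V\in T_Y\Sigma$. Move $Y$ along a geodesic with velocity
$\xi$, and let $t$ vary with constant speed $s$. The second derivative of
$\frac12(|Y-P|^2-t^2/a^2)$ is nonnegative and equals
\[
 |\xi-sV|^2-\frac1\mu\bigl(S(\xi,\xi)-s^2\delta_{tt}\ip\omega E\bigr).
\]
Hence
\begin{equation}\label{eq:envelope}
 S(\xi,\xi)\le\mu|\xi-sV|^2+s^2\delta_{tt}
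 \qquad(\xi\in T_Y\Sigma,\ s\in\mathbb R).
\end{equation}
The choice $s=0$ gives $S\le\mu I$, so $|S|<H_Y\le n\mu$.

Since $\nu=\cos\alpha\,\omega+\sin\alpha\,\te$, we have
$\sin\alpha\,\ip V\te=\ip V\nu\ge1-\cos\alpha$. Thus
\[
 C^{-1}\theta^2\le\ip V\te\le|V|\le C\theta^2 .
\]
The component of $V$ orthogonal to $\te$ has length at most $\theta^4$. So
$v=V/|V|$ satisfies $\ip v\te\ge C^{-1}$ and $|v-\te|\le C\theta^2$. Taking
$\xi=v$ and $s=r/|V|$ in \eqref{eq:envelope}, and using \eqref{eq:deltabounds},
we get
\[
 S(v,v)\le\mu\Bigl((1-r)^2+\frac{Cr^2}{\gamma\theta}\Bigr)\qquad(r\in\mathbb R).
\]
Minimizing over $r$ gives \eqref{eq:upper}.
\end{proof}

Next we vary $X$ alone.

\begin{lemma}\label{lem:first}
There is $\zeta\in T_X\Sigma$ with
\begin{equation}\label{eq:zeta}
 |\zeta-e|\le C\theta^2,\qquad |A\zeta-\mu e|\le C\theta .
\end{equation}
In particular, $\mu\le CH$.
\end{lemma}

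\begin{proof}
Move $X$ with velocity $\xi$. Then $\dot\mu=-\mu\ip{A\xi}E/a$, and $\dot Z=0$
reads
\begin{equation}\label{eq:first}
 \tfrac12\dot\mu|z|^2+\ip z{A\xi}+\ip\omega{\xi}+\dot\delta\ip\omega E=0 .
\end{equation}
Let $\top$ denote projection to $T_X\Sigma$. By \eqref{eq:z} and
\eqref{eq:frames}, $\mu z^\top=-\omega^\top=\sin\alpha\,e$ and
$\frac12\mu^2|z|^2=1-\cos\alpha$. Multiplying \eqref{eq:first} by
$\mu/\sin\alpha$ therefore gives
\[
 A\zeta=\mu e-\frac{\mu\ip\omega E}{\sin\alpha}\nabla\delta,
 \qquad\text{where}\quad
 \zeta=e-\frac{1-\cos\alpha}{a\sin\alpha}E^\top .
\]
Now \eqref{eq:zeta} follows from \eqref{eq:deltabounds}--\eqref{eq:theta}.
Finally, $\mu\le|A\zeta|+C\theta\le CH$.
\end{proof}

\subsection{The two-point inequality}

Let $J_\pm:T_X\Sigma\to T_Y\Sigma$ be the isometries that fix
$T_X\Sigma\cap T_Y\Sigma$ pointwise and send $e$ to $\pm\te$. Thus $J_+$ is a
rotation and $J_-$ is a reflection. Put $S_\pm=J_\pm^{-1}SJ_\pm$. Both have the
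same eigenvalues as $S$, so Lemma~\ref{lem:algebra} applies to $A$ and $S_\pm$,
with
\[
 k=H_Y/H .
\]

\begin{proposition}\label{prop:two}
At the contact,
\begin{equation}\label{eq:two}
 (1-k)^2+|S_+-kA|^2\le C\theta^2\,\frac{H_Y}\mu
 \qquad\text{and}\qquad
 \theta^2|A|_T^2\le CH .
\end{equation}
\end{proposition}

\begin{proof}
Fix $t$ and $\xi\in T_X\Sigma$. Move $X$ and $Y$ along geodesics with velocities
$\xi$ and $J_\pm\xi$. Put $q=\dot\mu z+A\xi$. This vector does not depend on the
sign, and $|q|\le C|A\xi|$ because $\mu|z|\le2$. Using $\mu z-\nu=-\omega$, we
find
\begin{equation}\label{eq:second}
 0\le\ddot Z=\Bigl(\tfrac12\ddot\mu|z|^2-\ip z{\ddot\nu}\Bigr)
 -\ip\omega{\ddot z}+\Bigl(\mu|\dot z|^2+2\ip q{\dot z}\Bigr),
\end{equation}
where
\begin{align*}
 \dot z&=d_\pm-\dot\delta E,\qquad d_\pm=\ip\xi e(\pm\te-e),\\
 -\ip\omega{\ddot z}&=-S_\pm(\xi,\xi)+\cos\alpha\,A(\xi,\xi)+\ddot\delta\ip\omega E .
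\end{align*}

We average the two inequalities \eqref{eq:second} with the weights
$p_\pm=(1\pm\cos\alpha)/2$. Put $b=\sin\alpha\,\ip\xi e=-\ip\xi\omega$. Since
$\cos\alpha\,\te-e=\sin\alpha\,\omega$ and $|{\pm\te}-e|^2=2\mp2\cos\alpha$,
\[
 \sum_\pm p_\pm d_\pm=b\,\omega,\qquad \sum_\pm p_\pm|d_\pm|^2=2b^2 .
\]
By \eqref{eq:z} and \eqref{eq:first},
\[
 \ip q\omega=-\mu\Bigl(\tfrac12\dot\mu|z|^2+\ip z{A\xi}\Bigr)
 =\mu\bigl(\dot\delta\ip\omega E-b\bigr).
\]
The average of the last bracket in \eqref{eq:second} is therefore
\[
 2\mu b^2-2\mu b\,\dot\delta\ip\omega E+\mu\dot\delta^2
 +2b\ip q\omega-2\dot\delta\ip qE
 =\mu\dot\delta^2-2\dot\delta\ip qE .
\]
All terms containing $b$ have cancelled, and what remains is at most
$\mu\dot\delta^2+C|\dot\delta|\,|A\xi|$.

Now let $\xi$ run through an orthonormal principal frame at $X$, multiply by the
corresponding eigenvalues of $T$, and sum. By \eqref{eq:jacobi},
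$\Delta_T\mu=-\mu(1+c/a)|A|_T^2$. With \eqref{eq:z} and \eqref{eq:angle}, the
first bracket in \eqref{eq:second} contributes
\[
 \tfrac12|z|^2\Delta_T\mu-\ip z{\Delta_T\nu}
 =-\frac ca\cdot\frac{\mu|z|^2}2\,|A|_T^2
 =-\frac{c\ip\omega E\theta^4}{\mu}|A|_T^2
 \le-\frac{2c^2\theta^4}\mu|A|_T^2 .
\]
Since $\cos\alpha\,T:A\le2$, the Cauchy--Schwarz inequality and
\eqref{eq:deltabounds} give
\begin{equation}\label{eq:traced}
\begin{aligned}
 \sum_\pm p_\pm(T:S_\pm-2)+\frac{2c^2\theta^4}\mu|A|_T^2
 &\le\ip\omega E\Delta_T\delta+2\mu H|\nabla\delta|^2
      +C\sqrt H\,|\nabla\delta|\,|A|_T\\
 &\le\frac{C\theta^2H}\mu+\frac{c^2\theta^4}\mu|A|_T^2 .
\end{aligned}
\end{equation}
By \eqref{eq:garding}, both numbers $T:S_\pm-2$ are nonnegative. This gives the
second inequality in \eqref{eq:two}. As $p_+\ge4c^2$, it also gives
$T:S_+-2\le C\theta^2H/\mu$. Multiplying by $k$ and using \eqref{eq:garding}
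again, we obtain the first.
\end{proof}

\section{The interior estimate}\label{sec:end}

\subsection{A lower bound at the contact point}

Proposition~\ref{prop:two} transfers the curvature found at $X$ to the point
$Y$. We prove two bounds. The first is useful for small $\theta$, and the second
when $\theta$ is bounded away from zero.

\begin{lemma}\label{lem:lower}
The vector $v$ of Lemma~\ref{lem:upper} satisfies
\begin{equation}\label{eq:lower}
 S(v,v)\ge(1-C\theta)\mu\qquad\text{and}\qquad
 S(v,v)\ge\frac\mu C-\frac C\theta .
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=J_+^{-1}v$. Then $S(v,v)=S_+(\eta,\eta)$, $\ip\eta e\ge C^{-1}$ and
$|\eta-e|\le C\theta^2$. Since $H_Y\le n\mu$, Proposition~\ref{prop:two} gives
\begin{equation}\label{eq:close}
 |1-k|+|S_+-kA|\le C\theta .
\end{equation}
Using $|S_+|\le n\mu$, \eqref{eq:zeta} and \eqref{eq:close}, and recalling that
$\mu>1$ and $\theta\le C$, we obtain
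\[
 S_+(\eta,\eta)\ge S_+(\zeta,e)-C\theta^2\mu
 \ge k\,A(\zeta,e)-C\theta\mu\ge(1-C\theta)\mu .
\]
This is the first bound.

For the second, we show that $A$ is nearly of rank one. We have
$T(A\zeta,A\zeta)\le|\zeta|^2|A|_T^2$, as one sees in a principal frame. Thus
\eqref{eq:zeta} and \eqref{eq:two} give
\[
 \mu^2T(e,e)\le2T(A\zeta,A\zeta)+C\theta^2H\le\frac{CH}{\theta^2},
\]
and \eqref{eq:rankone} yields
\[
 \Bigl|\frac AH-e\otimes e\Bigr|\le\frac C{\theta\mu}.
\]
Next, $H_Y\ge\mu/C$. Indeed, if $k\ge\frac12$, then $H_Y\ge H/2\ge\mu/C$ by
Lemma~\ref{lem:first}. If $k<\frac12$, then $\frac14\le C\theta^2H_Y/\mu$ by
\eqref{eq:two}. Therefore, by \eqref{eq:close},
\[
 S_+(\eta,\eta)\ge H_Y\frac{A(\eta,\eta)}H-C\theta
 \ge H_Y\ip\eta e^2-\frac{CH_Y}{\theta\mu}-C\theta
 \ge\frac\mu C-\frac C\theta. \qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
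Translate a given point of $B_{1/2}$ to the origin. Then $u$ is defined in a
neighborhood of $\overline B_1$. Let $C_1=C_1(n,K)\ge1$ be a constant for which
\eqref{eq:upper} and \eqref{eq:lower} hold, and choose
\[
 \gamma=5C_1^3,\qquad t_1=\frac c{8C_1^3}.
\]
Then $t_0$ depends only on $n$ and $K$.

Suppose that a principal curvature at the origin exceeds $1/t_0$.
Lemma~\ref{lem:contact} provides a contact, at which
$\mu\ge c/t_1=8C_1^3$. If $C_1\theta\le\frac12$, the first bound in
\eqref{eq:lower} gives $S(v,v)\ge\mu/(1+2C_1\theta)$. If $C_1\theta>\frac12$,
the second gives $S(v,v)\ge\mu/C_1-2C_1^2\ge\mu/(2C_1)$. In both cases,
\[
 S(v,v)\ge\frac\mu{1+4C_1^2\theta}.
\]
But \eqref{eq:upper} says that $S(v,v)\le\mu/(1+5C_1^2\theta)$. Since
$\theta>0$, this is a contradiction.

Hence all principal curvatures at the origin are at most $1/t_0$, and
$|\kappa[u]|=|A|<H\le n/t_0$ there.
\end{proof}

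\begin{remark}[Variable right-hand sides]\label{rem:f}
Suppose instead that $\kappa[u]\in\Gamma_2$ and $\sigma_2(\kappa[u])=f(X,\nu)$,
where $f\in C^1(\mathbb R^{n+1}\times\mathbb S^n)$ satisfies
$M^{-1}\le f\le M$ and $|Df|\le M$. Then Theorem~\ref{thm:main} holds with a
constant $C(n,K,M)$. To see this, let $C$ depend also on $M$, and write $f_X$
and $f_Y$ for the values of $\sigma_2$ at $X$ and $Y$.

Now $H\ge C^{-1}$, $T:A=2f_X$, $\Delta_TX=2f_X\nu$ and
$\Delta_T\nu=-|A|_T^2\nu-\nabla\sigma_2$, where $|\nabla\sigma_2|\le CH$. In
\eqref{eq:rankone} the final $2$ becomes $2f_X$, and \eqref{eq:garding} becomes
\[
 k\bigl(T:S-2\sqrt{f_Xf_Y}\bigr)=f_X(k_0-k)^2+\tfrac12|S-kA|^2,
 \qquad k_0=\sqrt{f_Y/f_X}.
\]
Lemmas~\ref{lem:contact}--\ref{lem:first} are unchanged. Since
$|X-Y|\le|z|+\delta$ and $\delta\le t\theta^4$, we have
$|f_X-f_Y|\le C\theta^2$. In \eqref{eq:traced}, the terms containing
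$\nabla\sigma_2$ are at most $C|z|H\le C\theta^2H/\mu$. Replacing $2f_X$ by
$2\sqrt{f_Xf_Y}$ costs at most $C\theta^2\le C\theta^2H/\mu$, by
Lemma~\ref{lem:first}. So Proposition~\ref{prop:two} holds with $k_0-k$ in place
of $1-k$. Finally, $k_0\ge C^{-1}$ and $|k_0-1|\le C\theta^2$. Hence the proof
of Lemma~\ref{lem:lower} goes through, with the two cases divided at $k=k_0/2$.
\end{remark}

\end{document}
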